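# Dowker Products in ZFC

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study countable paracompactness in normal finite products. Our spaces are built from invariants read along ladders, and a club guessing sequence controls the values of these invariants. Among other things, we answer a question of Rudin and Starbird without additional axioms:

**Theorem:** For every infinite cardinal $\kappa$ there is a normal $\kappa$-paracompact space whose square is normal and not countably paracompact.

## §0 Introduction

All spaces below are Hausdorff. A space is **$\kappa$-paracompact** if each open cover with at most $\kappa$ members has a locally finite open refinement. A **Dowker space** is a normal space which is not countably paracompact. A **$P_\theta$-space** is one in which intersections of fewer than $\theta$ open sets are open.

Rudin and Starbird [RuSt] proved that if the product of a countably paracompact space with a metric space is normal, then it is countably paracompact. They asked whether every normal product of two countably paracompact spaces is countably paracompact. Bešlagić found counterexamples, first from $\diamondsuit$ [B1] and then from CH [B2]. As far as we know, none has been obtained in ZFC. We give one here, and show that the pattern of countably paracompact products in a sequence of spaces can be prescribed at will while all finite products stay collectionwise normal.

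The invariants of §1b resemble those in Kojman and Shelah's work on universal abelian groups [KjSh 455]. One fixes ladders in advance and records which intervals of a ladder an object occupies. Club guessing, a theorem of ZFC, supplies a ladder on which this record can be controlled. Here the record serves as an instruction to a family of counters. Each factor carries one counter, and an instruction can clear some counters only by raising the others. In a single factor the counter can always be cleared. In a suitable product the largest counter never decreases, and this makes the product Dowker.

Section 1 defines the invariants and shows that they take all the values we need. Section 2 builds the spaces and studies their closed sets. Section 3 determines which products are countably paracompact.

Dowker spaces were constructed in ZFC by Rudin [Ru], Balogh [Ba], and Kojman and Shelah [KjSh 609]. A Dowker $P$-space of cardinality $\aleph_2$ appears in the recent preprint [P]. We have not compared its construction with ours, and we claim no novelty for obtaining a small Dowker $P$-space. Proving normality by making large closed sets meet is the method of de Caux [dC]; see [RS] and [RST] for versions over non-reflecting stationary sets. Walks on ordinals are due to Todorcevic [T], and our use of labelled walks follows Shelah's colouring theorems. Club guessing enters only through Theorem 1.8, whose statement is known (see [Sh 572] and [RT]). We include a short proof by invariants. The new results are in Sections 2 and 3.

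The reader needs only basic general topology, closed unbounded (club) and stationary sets, and Fodor's lemma. We begin with a standard observation about small spaces.

**0.1 Lemma:** Let $Y$ be a zero-dimensional $P_\theta$-space with $|Y|\le\theta$. Then every open cover of $Y$ is refined by a partition into clopen sets.

*Proof:* Cover $Y$ by clopen sets $V_i$, $i<\theta$, each contained in a member of the cover. The sets $V_i\setminus\bigcup_{j<i}V_j$ are as required. ∎

## §1 Invariants relative to ladders

### a. The trace of a pair of ordinals

Let $\theta$ be a regular uncountable cardinal, let $\lambda=\theta^+$, and put
$$T=\{\delta<\lambda:\operatorname{cf}\delta=\theta\}.$$
"For almost all $\delta\in T$" means "for all $\delta\in T\cap E$, for some club $E\subseteq\lambda$".

Let $\Lambda$ be a nonempty set of **letters** with $|\Lambda|<\theta$. A **word** is a finite sequence of letters, so there are fewer than $\theta$ words. Splitting $T$ into stationary sets, fix $h:\lambda\to\Lambda$ such that $T\cap h^{-1}\{a\}$ is stationary for every letter $a$.

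For limit $\beta<\lambda$ fix a club $e_\beta\subseteq\beta$ of order type $\operatorname{cf}\beta$. Put $e_{\beta+1}=\{\beta\}$ for every $\beta$.

**1.1 Definition:** For $\alpha\le\beta<\lambda$ define the word $\operatorname{tr}(\alpha,\beta)$ by recursion on $\beta$. It is empty if $\alpha=\beta$. Otherwise
$$\operatorname{tr}(\alpha,\beta)=\operatorname{tr}\big(\alpha,\min(e_\beta\setminus\alpha)\big)^\frown\langle h(\beta)\rangle .$$

**1.2 Lemma:** If $\delta\in T$ and $\delta\le\beta<\lambda$, then there is $\xi<\delta$ such that
$$\operatorname{tr}(\alpha,\beta)=\operatorname{tr}(\alpha,\delta)^\frown\operatorname{tr}(\delta,\beta)\qquad\text{whenever }\xi<\alpha\le\delta .$$

*Proof:* We use induction on $\beta$, the case $\beta=\delta$ being trivial. For $\beta>\delta$ the set $e_\beta\cap\delta$ has order type less than $\theta$, so it is bounded in $\delta$. Let $\beta'=\min(e_\beta\setminus\delta)$. If $\sup(e_\beta\cap\delta)<\alpha\le\delta$, then $\min(e_\beta\setminus\alpha)=\beta'$. Apply the induction hypothesis to $\beta'$ and append $h(\beta)$. ∎

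**1.3 Lemma:** Let $A\subseteq\lambda$ be unbounded. For almost all $\delta\in T$ the following hold for every letter $a$.

1. Some word containing $a$ equals $\operatorname{tr}(\alpha,\delta)$ for unboundedly many $\alpha\in A\cap\delta$.
2. There is $\beta\in A$ above $\delta$ such that $\operatorname{tr}(\delta,\beta)$ contains $a$.

*Proof:* As $|\Lambda|<\lambda$, it suffices to treat one letter $a$. The set
$$G=\{\gamma\in T: h(\gamma)=a,\ \sup(A\cap\gamma)=\gamma\}$$
is stationary.

(1) Let $\delta\in T$ be a limit point of $G$, and let $\xi<\delta$. Pick $\gamma\in G\cap(\xi,\delta)$. By 1.2 there is $\alpha\in A\cap(\xi,\gamma)$ such that $\operatorname{tr}(\alpha,\delta)$ extends $\operatorname{tr}(\alpha,\gamma)$, and the latter word ends with $a$. Thus $\operatorname{tr}(\alpha,\delta)$ contains $a$ for unboundedly many $\alpha\in A\cap\delta$. Since there are fewer than $\operatorname{cf}\delta$ words, one such word occurs unboundedly often.

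(2) For $\gamma\in G$ choose $\beta_\gamma\in A\setminus\gamma$, and let $\xi_\gamma<\gamma$ be given by 1.2 for $\gamma$ and $\beta_\gamma$. By Fodor's lemma, $\xi_\gamma$ has a fixed value $\xi$ for unboundedly many $\gamma$. Given $\delta>\xi$, take such a $\gamma$ above $\delta$. Then $\operatorname{tr}(\delta,\beta_\gamma)$ extends $\operatorname{tr}(\delta,\gamma)$, which ends with $a$. ∎

### b. The invariant of a finite set relative to a club guessing sequence

Let $S=\{a<\omega_2:\operatorname{cf}a=\omega\}$. We quote Shelah's club guessing theorem [Sh-g, Ch. III, §2] in the following form.

**1.4 Theorem:** There is a sequence $\langle c_a:a\in S\rangle$ such that each $c_a$ is a cofinal subset of $a$ of order type $\omega$, and every club of $\omega_2$ contains some $c_a$.

Fix such a sequence. The next definition is the analogue, for finite sets, of the invariant of a group element in [KjSh 455].

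**1.5 Definition:** For finite $u\subseteq\omega_2$ and $a\in S$, let
$$\operatorname{Inv}(u,c_a)=\{\,|c_a\cap q| : q\in u\cap a\,\}.$$
Let $N(u)$ be the largest element of $\{0\}\cup\bigcup_{a\in u\cap S}\operatorname{Inv}(u,c_a)$.

So $\operatorname{Inv}(u,c_a)$ lists the intervals of $c_a$ that $u$ meets.

**1.6 Lemma:** For each $a<\omega_2$ let $u_a$ and $v_a$ be finite subsets of $\omega_2$ containing $a$. Then there is $a$ such that, for every sufficiently large $n<\omega$, some $b$ satisfies $N(u_a\cup v_b)=n$.

*Proof:* For each finite $r\subseteq\omega_2$, Fodor's lemma gives an unbounded $B_r\subseteq\omega_2$, a finite set $s_r$ and a number $n_r$ such that
$$v_b\cap b=s_r\quad\text{and}\quad N(r\cup v_b)=n_r\qquad\text{for all }b\in B_r.$$
Let $E$ be the club of limit ordinals $\varepsilon<\omega_2$ such that $v_b\subseteq\varepsilon$ for all $b<\varepsilon$, and $\sup(B_r\cap\varepsilon)=\varepsilon$ for all finite $r\subseteq\varepsilon$.

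Choose $a\in S$ with $c_a\subseteq E$, and enumerate $c_a$ as $\alpha_0<\alpha_1<\cdots$. Put $r=u_a\cap a$. Let $n\ge1$ be so large that $r\subseteq\alpha_{n-1}$ and that $n$ exceeds each of the finitely many natural numbers
$$n_r,\qquad N(u_a\cup s_r),\qquad |c_p\cap a|\quad(p\in u_a\cap S,\ p>a).$$
Pick $b\in B_r\cap(\alpha_{n-1},\alpha_n)$ and put $v=v_b\setminus b$. Then $v_b\subseteq\alpha_n$ and $b\in v\subseteq(\alpha_{n-1},\alpha_n)$.

Consider $q<p$ in $u_a\cup v_b$ with $p\in S$. There are four cases.

- If $p<a$, then $p,q\in r\cup v_b$, so $|c_p\cap q|\le n_r<n$.
- If $p\ge a$ and $q\notin v$, then $p,q\in u_a\cup s_r$, so $|c_p\cap q|<n$.
- If $p>a$ and $q\in v$, then $|c_p\cap q|\le|c_p\cap a|<n$.
- If $p=a$ and $q\in v$, then $|c_p\cap q|=n$.

The last case occurs with $q=b$. Hence $N(u_a\cup v_b)=n$. ∎

**1.7 Definition:** A regular uncountable cardinal $\nu$ is **rectangular** if there is $d:[\nu]^2\to\omega$ such that, for all unbounded $I,J\subseteq\nu$ and all $k<\omega$, there are $i\in I$ and $j\in J$ with $i<j$ and $d(i,j)=k$.

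**1.8 Theorem:** If $\theta>\aleph_2$ is regular, then $\theta^+$ is rectangular.

*Proof:* Use the traces on $\theta^+$ with $\Lambda=\omega_2$. For a word $w$, let $N(w)$ be the value of $N$ on the set of its letters. Fix $\varphi:\omega\to\omega$ taking every value infinitely often, and put
$$d(i,j)=\varphi\big(N(\operatorname{tr}(i,j))\big).$$

Let $I$ and $J$ be unbounded. Choose $\delta\in T$ satisfying 1.3(1) for $I$ and 1.3(2) for $J$. For each $b<\omega_2$ we get a word $v_b$ which contains $b$ and equals $\operatorname{tr}(i,\delta)$ for unboundedly many $i\in I\cap\delta$. For each $a<\omega_2$ we get $j_a\in J$ such that $u_a=\operatorname{tr}(\delta,j_a)$ contains $a$.

By 1.2, for all $a$ and $b$ there is $i\in I\cap\delta$ with $\operatorname{tr}(i,j_a)=v_b{}^\frown u_a$. By 1.6, $N$ takes every sufficiently large value on these words. So $d$ takes every value on the corresponding pairs. ∎

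**1.9 Remark:** Moore [M] proved that $\aleph_1$ is rectangular. We use this only to reduce the cardinality of the examples to $\aleph_3$.

**1.10 Lemma:** Let $d$ witness that $\nu$ is rectangular, and let $\kappa<\nu$. For $\zeta<\kappa$ let $I_\zeta\subseteq\nu$ be unbounded and let $z_\zeta$ be a colour. Then there is a limit ordinal $b<\nu$ such that, whenever $\zeta<\kappa$ and $a<b\le j<\nu$, some $i\in I_\zeta\cap(a,j)$ has $d(i,j)=z_\zeta$.

*Proof:* Fix $a$ and $\zeta$. By 1.7, the set of $j$ for which there is no such $i$ is bounded in $\nu$. Let $g(a)<\nu$ bound these sets for all $\zeta<\kappa$. Any nonzero limit ordinal $b<\nu$ closed under $g$ will do. ∎

## §2 Constructing spaces with prescribed invariants

### a. The space of an action

Let $\theta,\lambda,T,\Lambda$ and $\operatorname{tr}$ be as in §1a.

**2.1 Definition:** An **action** is a nonempty set $Q$ of **states**, with $|Q|<\theta$, together with a map $(q,a)\mapsto q\cdot a$ from $Q\times\Lambda$ to $Q$. A word acts by applying its letters from left to right.

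Let $X(Q)=T\times Q$, and call $\delta$ the **height** of the point $(\delta,q)$. For $\xi<\delta\in T$ and $q\in Q$ put
$$B(\xi,\delta,q)=\{(\alpha,p)\in X(Q):\ \xi<\alpha\le\delta,\ \ p\cdot\operatorname{tr}(\alpha,\delta)=q\}.$$

**2.2 Lemma:** The sets $B(\xi,\delta,q)$ form a base of clopen sets for a Hausdorff $P_\theta$-topology on $X(Q)$. For fixed $\delta$ and $q$ they form a local base at $(\delta,q)$. For each $\gamma<\lambda$, the points of height at most $\gamma$ form a clopen set of size at most $\theta$.

*Proof:* Let $B=B(\xi,\delta,q)$, and let $(\alpha,p)$ be any point. We claim that some $B(\eta,\alpha,p)$ is contained in $B$ or disjoint from $B$.

If $\alpha\le\xi$, any $\eta<\alpha$ gives disjointness. If $\alpha>\delta$, take $\eta=\delta$. If $\xi<\alpha\le\delta$, then 1.2 gives $\eta\in[\xi,\alpha)$ such that every $(\alpha',p')\in B(\eta,\alpha,p)$ satisfies
$$p'\cdot\operatorname{tr}(\alpha',\delta)=\big(p'\cdot\operatorname{tr}(\alpha',\alpha)\big)\cdot\operatorname{tr}(\alpha,\delta)=p\cdot\operatorname{tr}(\alpha,\delta).$$
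This proves the claim, and with it the assertions about bases.

The sets $B(\xi,\delta,q)$ decrease as $\xi$ increases to $\delta$, and their intersection is $\{(\delta,q)\}$. So the space is Hausdorff. It is a $P_\theta$-space because $\operatorname{cf}\delta=\theta$. The last assertion is immediate. ∎

For the rest of this subsection let $Z=\prod_{l<m}X(Q_l)$, where $1\le m<\omega$. Letters act on $Q=\prod_{l<m}Q_l$ coordinatewise. For $\delta\in T$ and $q\in Q$, write $[\delta,q]$ for the point $\langle(\delta,q_l):l<m\rangle$ of $Z$.

**2.3 Definition:** Let $Z_{>\gamma}$ be the set of points of $Z$ all of whose coordinates have height greater than $\gamma$. A set $F\subseteq Z$ is **cofinal** if it meets $Z_{>\gamma}$ for every $\gamma<\lambda$. The **invariant of $F$ at $\delta\in T$** is
$$P_\delta(F)=\{q\in Q:[\delta,q]\in F\}.$$

A union of fewer than $\lambda$ non-cofinal sets is not cofinal.

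**2.4 Lemma:** Let $F\subseteq Z$ be closed.

1. Let $\delta\in T$ and $q\in Q$. If for unboundedly many $\alpha\in T\cap\delta$ there is $p\in P_\alpha(F)$ with $p\cdot\operatorname{tr}(\alpha,\delta)=q$, then $q\in P_\delta(F)$.
2. If $F$ is cofinal, then $P_\delta(F)\ne\emptyset$ for almost all $\delta\in T$.

*Proof:* (1) Every basic neighbourhood of $[\delta,q]$ meets $F$.

(2) For almost all $\delta\in T$, and for every $\xi<\delta$, there is a point $\langle(\alpha_l,p_l):l<m\rangle\in F$ with all $\alpha_l\in(\xi,\delta)$. Choose one, and put $q^\xi=\langle p_l\cdot\operatorname{tr}(\alpha_l,\delta):l<m\rangle$. Since $|Q|<\operatorname{cf}\delta$, some $q$ equals $q^\xi$ for unboundedly many $\xi<\delta$. Then $[\delta,q]$ is in the closure of $F$. ∎

A **section** of $Z$ is a subspace obtained by fixing the coordinates in a proper, possibly empty, subset of $m$. We identify it with the product of the remaining factors.

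**2.5 Lemma:** Let $\mathcal U$ be an open cover of $Z$. Suppose that for every section $Z'$ there is $U\in\mathcal U$ such that $Z'\setminus U$ is not cofinal in $Z'$. Then $\mathcal U$ is refined by a partition into clopen sets.

*Proof:* Call a clopen set *good* if it has a partition into clopen sets, each contained in a member of $\mathcal U$. Clopen subsets of good sets are good, and so are finite unions of good sets.

For $s\subseteq m$ and $\beta<\lambda$, let $Z(s,\beta)$ be the clopen set of points whose coordinates in $s$ have height at most $\beta$. We show by downward induction on $|s|$ that all these sets are good. The case $s=\emptyset$ is the lemma, and the case $s=m$ follows from 0.1.

Let $s\ne m$. Write $Z(s,\beta)=Y\times Z'$, where $Z'=\prod_{l\notin s}X(Q_l)$ and $Y$ is a zero-dimensional $P_\theta$-space of size at most $\theta$. Fix $y\in Y$, and take $U\in\mathcal U$ as in the hypothesis for the section $\{y\}\times Z'$. For $x\in Y$ put
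$$F_x=\{z\in Z':(x,z)\notin U\}.$$
Let $Y'$ be the set of $x\in Y$ for which $F_x$ is cofinal.

We claim that $y\notin\overline{Y'}$. Since $|Y'|<\lambda$, 2.4(2) shows that for almost all $\delta\in T$,
$$Y'\subseteq\bigcup_q\{x\in Y:(x,[\delta,q])\notin U\},$$
where $q$ ranges over $\prod_{l\notin s}Q_l$. The right side is a union of fewer than $\theta$ closed sets, hence closed. If $y\in\overline{Y'}$, then $P_\delta(F_y)\neq\emptyset$ for almost all $\delta\in T$. This makes $F_y$ cofinal, contrary to the choice of $U$.

So $y$ has a neighbourhood $V_y$ disjoint from $Y'$. As $|V_y|<\lambda$, there is $\gamma_y<\lambda$ with $V_y\times Z'_{>\gamma_y}\subseteq U$.

Let $\gamma<\lambda$ lie above $\beta$ and all the $\gamma_y$. Applying 0.1 to the cover $\{V_y:y\in Y\}$ shows that $Y\times Z'_{>\gamma}$ is good. The rest of $Y\times Z'$ is a clopen subset of $\bigcup_{l\notin s}Z(s\cup\{l\},\gamma)$, which is good by the induction hypothesis. ∎

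### b. Actions with counters

Fix a rectangular cardinal $\nu$. From now on
$$\Lambda=\nu,\qquad\theta=\nu^+,\qquad\lambda=\nu^{++}.$$
Fix also a nonempty family $\mathcal K$ of finite subsets of $\omega$ which is closed under subsets. Renaming the colours, we take a witness $d$ to 1.7 whose set of colours is the countable set $\mathcal K\times\omega$.

**2.6 Definition:** For $t<\omega$ let $Q^t$ be the following action on $\nu\times\omega$. In a state $(i,x)$ we call $i$ the **label** and $x$ the **counter**.

If $j\le i$, then $(i,x)\cdot j=(i,x)$. If $j>i$ and $d(i,j)=(A,k)$, then $(i,x)\cdot j=(j,x')$, where
$$x'=\begin{cases}x&\text{if }x>k,\\ 0&\text{if }x\le k\text{ and }t\in A,\\ k&\text{if }x\le k\text{ and }t\notin A.\end{cases}$$
Put $X_t=X(Q^t)$.

Consider a product $Z=\prod_{l<m}X_{t_l}$, with repetitions allowed. Its **support** is $\{t_l:l<m\}$. For $i<\nu$ and $x\in\omega^m$, write $(i;x)$ for the state $\langle(i,x_l):l<m\rangle$, in which all labels agree.

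**2.7 Lemma:** Let $F\subseteq Z$ be closed and cofinal. For almost all $\delta\in T$ there is $x\in\omega^m$ such that $\{i<\nu:(i;x)\in P_\delta(F)\}$ is unbounded in $\nu$.

*Proof:* By 2.4(2), some state $q$ belongs to $P_\alpha(F)$ for unboundedly many $\alpha\in T$. By 1.3(1) and 2.4(1), for almost all $\delta\in T$ and every $j<\nu$ there is a word $w$ containing $j$ with $q\cdot w\in P_\delta(F)$.

If $j$ exceeds all the labels of $q$, then every label of $q\cdot w$ equals the largest letter of $w$. So $q\cdot w=(i;x)$ for some $i\ge j$ and some $x\in\omega^m$. Since $\nu$ is regular and uncountable, one $x$ occurs for unboundedly many $i$. ∎

**2.8 Theorem:** Let $F_\zeta$, $\zeta<\kappa$, be closed cofinal subsets of $Z$. They have a common point in each of the following cases:

1. $\kappa$ is finite;
2. $\kappa<\nu$ and the support of $Z$ belongs to $\mathcal K$.

*Proof:* By 2.7, for almost all $\delta\in T$ and every $\zeta<\kappa$ there are $x^\delta_\zeta\in\omega^m$ and an unbounded $I^\delta_\zeta\subseteq\nu$ such that
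$$(i;x^\delta_\zeta)\in P_\delta(F_\zeta)\qquad\text{for all }i\in I^\delta_\zeta .$$
For each such $\delta$ we choose colours $z^\delta_\zeta$ and a vector $y^\delta\in\omega^m$.

- In case (1), take $k$ at least as large as every entry of every $x^\delta_\zeta$. Put $z^\delta_\zeta=(\emptyset,k)$ and $y^\delta=(k,\dots,k)$.
- In case (2), let $A$ be the support of $Z$. Put $z^\delta_\zeta=(A,\max x^\delta_\zeta)$ and $y^\delta=(0,\dots,0)$.

In both cases Definition 2.6 gives
$$i<j\ \text{ and }\ d(i,j)=z^\delta_\zeta\quad\Longrightarrow\quad(i;x^\delta_\zeta)\cdot j=(j;y^\delta).\tag{$*$}$$

Let $b^\delta<\nu$ be given by 1.10 for the sets $I^\delta_\zeta$ and the colours $z^\delta_\zeta$. On some unbounded set $R\subseteq T$ the pair $(b^\delta,y^\delta)$ has a constant value $(b,y)$. By 1.3(1), there are $\gamma\in T$ and a word $w$ containing the letter $b$ such that
$$R'=\{\delta\in R\cap\gamma:\operatorname{tr}(\delta,\gamma)=w\}$$
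is unbounded in $\gamma$.

Write $w=w_0{}^\frown\langle j\rangle^\frown w_1$, where $j$ is the first letter of $w$ that is at least $b$. Choose $a<b$ bounding the letters of $w_0$, and put $q=(j;y)\cdot w_1$.

Fix $\zeta<\kappa$ and $\delta\in R'$. Since $a<b\le j$, there is $i\in I^\delta_\zeta\cap(a,j)$ with $d(i,j)=z^\delta_\zeta$. The letters of $w_0$ are below $i$, so they fix the state $(i;x^\delta_\zeta)$. By $(*)$,
$$(i;x^\delta_\zeta)\cdot\operatorname{tr}(\delta,\gamma)=(j;y)\cdot w_1=q .$$
As $R'$ is unbounded in $\gamma$, 2.4(1) yields $q\in P_\gamma(F_\zeta)$. Neither $\gamma$ nor $q$ depends on $\zeta$, so $[\gamma,q]$ lies in every $F_\zeta$. ∎

## §3 The main results

We keep the notation of §2b. In 3.1–3.3, $Z=\prod_{l<m}X_{t_l}$ is an arbitrary nonempty finite product of the spaces $X_t$.

### a. Normality

**3.1 Theorem:** $Z$ is collectionwise normal.

*Proof:* Let $\{F_i:i\in I\}$ be a nonempty discrete family of closed sets. The sets $U_i=Z\setminus\bigcup_{j\ne i}F_j$ form an open cover. We check the hypothesis of 2.5. Let $Z'$ be a section, and put $F_i'=F_i\cap Z'$. Note that 2.8 applies to $Z'$.

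If some $F'_i$ is cofinal, then the closed set $Z'\setminus U_i$, which is disjoint from it, is not cofinal, by 2.8(1).

Suppose instead that no $F_i'$ is cofinal. We show that their union is not cofinal, so that any $U_i$ will serve. Assume the union is cofinal. Since the union of fewer than $\lambda$ of these sets is not, we can recursively choose pairwise distinct indices $i(\gamma,e)$, for $\gamma<\lambda$ and $e<2$, such that $F'_{i(\gamma,e)}$ meets $Z'_{>\gamma}$. The two sets $\bigcup_{\gamma<\lambda}F'_{i(\gamma,e)}$ are then closed, cofinal and disjoint. This contradicts 2.8(1).

By 2.5, $Z$ has a partition into clopen sets, each meeting at most one $F_i$. Let $W_i$ be the union of the pieces that meet $F_i$. The sets $W_i$ are open and pairwise disjoint, and $F_i\subseteq W_i$. ∎

### b. Countable paracompactness

**3.2 Theorem:** If the support of $Z$ belongs to $\mathcal K$, then $Z$ is $\kappa$-paracompact for every $\kappa<\nu$.

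*Proof:* Let $\mathcal U$ be an open cover with fewer than $\nu$ members, and let $Z'$ be a section. The support of $Z'$ is in $\mathcal K$, because $\mathcal K$ is closed under subsets. The closed sets $Z'\setminus U$, for $U\in\mathcal U$, have empty intersection. By 2.8(2), one of them is not cofinal. So 2.5 refines $\mathcal U$ by a partition into clopen sets, and such a partition is locally finite. ∎

**3.3 Theorem:** If the support of $Z$ does not belong to $\mathcal K$, then $Z$ is not countably paracompact.

*Proof:* For $n<\omega$ let
$$H_n=\{(i;x): i<\nu,\ x\in\omega^m,\ \max x\ge n\},\qquad D_n=\{[\delta,q]:\delta\in T,\ q\in H_n\}.$$

We first check that every letter maps $H_n$ into itself. A letter $j\le i$ fixes $(i;x)$. Suppose that $j>i$ and $d(i,j)=(A,k)$. All labels become $j$. If $\max x>k$, then the largest counter is unchanged. If $\max x\le k$, choose $l$ with $t_l\notin A$; this is possible because $A\in\mathcal K$ while the support of $Z$ is not in $\mathcal K$. The $l$-th counter becomes $k\ge\max x$.

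Next, $D_n$ is closed. Let $z\in\overline{D_n}$. Points of different heights have neighbourhoods with disjoint sets of heights, so $z=[\delta,q]$ for some $\delta$ and $q$. A basic neighbourhood of $z$ contains some $[\alpha,p]$ with $p\in H_n$. Hence $q=p\cdot\operatorname{tr}(\alpha,\delta)\in H_n$.

The sets $D_n$ are cofinal and decreasing, and their intersection is empty. If $Z$ were countably paracompact, there would be open sets $U_n\supseteq D_n$ with $\bigcap_nU_n=\emptyset$ (see [D]). But $Z\setminus U_n$ is closed and misses $D_n$, so it is not cofinal, by 2.8(1). Countably many non-cofinal sets cannot cover $Z$. Thus $\bigcap_nU_n\ne\emptyset$. ∎

### c. Products and powers

**3.4 Theorem:** Let $\kappa$ be an infinite cardinal, and let $\mathcal K$ be a nonempty family of finite subsets of $\omega$ closed under subsets. There are zero-dimensional spaces $X_t$, $t<\omega$, such that every finite product $X_{t_0}\times\cdots\times X_{t_{m-1}}$ with $m\ge1$

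1. is collectionwise normal;
2. is $\kappa$-paracompact if $\{t_0,\dots,t_{m-1}\}\in\mathcal K$;
3. is a Dowker space if $\{t_0,\dots,t_{m-1}\}\notin\mathcal K$.

For $\kappa=\aleph_0$ the spaces may be taken of cardinality $\aleph_3$.

*Proof:* By 1.8 there is a rectangular $\nu>\kappa$. Apply 3.1–3.3 to the spaces of 2.6, which have cardinality $\nu^{++}$. For $\kappa=\aleph_0$, Remark 1.9 allows $\nu=\aleph_1$. ∎

Closure under subsets is necessary here, since a subproduct is homeomorphic to a closed subspace of the product.

**3.5 Corollary:** For every infinite cardinal $\kappa$ and every $n\ge1$ there is a space $X$, all of whose finite powers are collectionwise normal, such that $X^n$ is $\kappa$-paracompact and $X^{n+1}$ is a Dowker space.

*Proof:* Apply 3.4 to the family of sets with at most $n$ elements, and let $X$ be the topological sum of $X_0,\dots,X_n$. Each finite power of $X$ is a finite sum of products as in 3.4. Every summand of $X^n$ has its support in $\mathcal K$. The space $X^{n+1}$ has the clopen summand $X_0\times\cdots\times X_n$, which is not countably paracompact. ∎

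The case $n=1$ gives a negative answer to the question of Rudin and Starbird in ZFC. The construction does not give paracompact factors, and we do not know whether $\aleph_3$ can be lowered in ZFC.

## References

[Ba] Z. Balogh, A small Dowker space in ZFC, **Proc. Amer. Math. Soc.** 124 (1996), 2555–2560.

[B1] A. Bešlagić, A Dowker product, **Trans. Amer. Math. Soc.** 292 (1985), 519–530.

[B2] A. Bešlagić, Another Dowker product, **Topology Appl.** 36 (1990), 253–264.

[dC] P. de Caux, A collectionwise normal weakly $\theta$-refinable Dowker space which is neither irreducible nor realcompact, **Topology Proc.** 1 (1976), 67–77.

[D] C. H. Dowker, On countably paracompact spaces, **Canad. J. Math.** 3 (1951), 219–224.

[KjSh 455] M. Kojman and S. Shelah, Universal abelian groups, **Israel J. Math.** 92 (1995), 113–124.

[KjSh 609] M. Kojman and S. Shelah, A ZFC Dowker space in $\aleph_{\omega+1}$: an application of pcf theory to topology, **Proc. Amer. Math. Soc.** 126 (1998), 2459–2465.

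[M] J. T. Moore, A solution to the L space problem, **J. Amer. Math. Soc.** 19 (2006), 717–736.

[P] A Dowker $P$-space of cardinality $\aleph_2$ in ZFC, preprint, arXiv:2612.09821 (2026).

[RS] A. Rinot and R. Shalev, A guessing principle from a Souslin tree, with applications to topology, arXiv:2104.09150.

[RST] A. Rinot, R. Shalev and S. Todorcevic, A new small Dowker space, arXiv:2209.10504.

[RT] A. Rinot and S. Todorcevic, Rectangular square-bracket operation for successor of regular cardinals, **Fund. Math.** 220 (2013), 119–128.

[Ru] M. E. Rudin, A normal space $X$ for which $X\times I$ is not normal, **Fund. Math.** 73 (1971), 179–186.

[RuSt] M. E. Rudin and M. Starbird, Products with a metric factor, **General Topology Appl.** 5 (1975), 235–248.

[Sh-g] S. Shelah, **Cardinal Arithmetic**, Oxford University Press, 1994.

[Sh 572] S. Shelah, Colouring and non-productivity of $\aleph_2$-c.c., **Ann. Pure Appl. Logic** 84 (1997), 153–174.

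[T] S. Todorcevic, Partitioning pairs of countable ordinals, **Acta Math.** 159 (1987), 261–294.
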